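# The critical regularity for generic gradient discontinuities of the surface tension in periodic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman and Morfe proved that gradient discontinuities of the effective surface tension are generic among periodic media in the uniform and $W^{1,p}$ topologies. They asked about stronger topologies, and about all directions at once. We find the critical Hölder exponent. In dimension $d\ge4$, a generic $C^s$ medium has a discontinuity at every direction satisfying a rational relation if $s<2d/(2d-3)$, while such media are not even dense if $s>2d/(2d-3)$. For gaps between plane-like minimizers at every direction, the critical exponent is $d/(d-1)$ for all $d\ge3$.

## 1. Introduction

### 1.1. Gradient discontinuities

A *medium* is a positive continuous function $a$ on $\mathbb T^d$. It assigns to sets $S\subset\mathbb R^d$ the energy
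$$E_a(S;U)=\int_{\partial^*S\cap U}a\,d\mathcal H^{d-1}.$$
At large scales this energy is described by the effective surface tension $\bar\sigma(\cdot,a)$, a convex, one-homogeneous function given by (2.1) below. A *gradient discontinuity* is a direction at which $\bar\sigma$ is not differentiable. For smooth media it can only occur at a *resonant* direction, meaning one orthogonal to some $k\in\mathbb Z^d\setminus\{0\}$ [CGN].

By [FM, Theorem 1.1], a discontinuity at a given resonant direction is generic, and discontinuities at all of them are dense, in the topologies of $C^0$ and $W^{1,p}$, $d<p<\infty$. To go further, let $\mathcal X^s$ be the set of media in the closure of $C^\infty(\mathbb T^d)$ in the Hölder space $C^s$.

**Theorem 1.1.** *Let $d\ge3$.*

1. *If $0<s<\frac{2d}{2d-3}$, then for all $a$ in a dense $G_\delta$ subset of $\mathcal X^s$, the surface tension has a gradient discontinuity at every resonant direction.*
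2. *If $d\ge4$ and $s>\frac{2d}{2d-3}$, then for all $a$ in a neighborhood of $1$ in $\mathcal X^s$, the surface tension is differentiable at some resonant direction.*

The proof is in Section 3.

### 1.2. Gaps

Let $\mathcal M(n)$ be the family of strongly Birkhoff plane-like minimizers in direction $n$. These are the sets $S$ that minimize $E_a$ under compact perturbations, lie between two translates of $\{x\cdot n<0\}$, and satisfy $S+k\supset S$ whenever $k\in\mathbb Z^d$ and $k\cdot n\ge0$. There is a *gap* at $n$ if some ball meets none of their boundaries.

Theorem 1.1 follows from a result on arbitrary subspaces of directions.

**Theorem 1.2.** *Let $d\ge2$, let $V\subset\mathbb R^d$ be a subspace of dimension $m\ge1$, and put*
$$s_*=\frac{2d}{d+m-2}.$$

1. *There is a set $\mathcal G_V$ of smooth media, each having a gap at every direction of $V$, which is open for the uniform topology on smooth media and $C^s$-dense for every $s<\min\{s_*,2\}$.*
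2. *Suppose $V$ is orthogonal to a nonzero integer vector, and let $a\in\mathcal G_V$. Then all media uniformly close to $a$ have a gradient discontinuity at every direction of $V$.*
3. *Suppose $m\ge3$ and $s>s_*$. Then every medium close to $1$ in $C^s$ has a set of directions of positive measure in $V$ at which there is no gap and $\bar\sigma$ is differentiable.*

For $m\ge3$ we have $s_*<2$, so the exponent is sharp. In particular, for $d\geq 3$, gaps at *all* directions occur on an open dense set if $s<d/(d-1)$, and are not dense if $s>d/(d-1)$. For one resonant direction we obtain generic discontinuities for every $s<2$.

The exponent comes from a volume count. A ridge of thickness $w$ and height $\theta^2\approx w^s$, raised along a plate of radius $w/\theta$, obstructs the foliations that meet it at angle at most $\theta$. About $\theta^{1-m}$ plates are needed for $V$, and their total volume is $w^{d-(d+m-2)s/2}$.

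**Remark 1.3.** We do not treat the endpoint $s=s_*$, and we make no claim of sharpness for $m\le2$. In particular, the critical exponent in Theorem 1.1 remains open for $d=3$, where we only show that it is at least $2$.

### 1.3. Literature

Caffarelli and de la Llave [CL] constructed plane-like minimizers. The link between gaps and differentiability is due to Auer and Bangert [AB] and to Chambolle, Goldman and Novaga [CGN], whose calibration theory we use throughout. Bangert [Ba] produced gaps at all directions by large perturbations, and Nguyen [N1] recently characterized gaps by min-max methods.

The closest earlier work is [FM], which uses a compact barrier and raises the questions studied here. On the two-torus, Ruggiero [Ru] and Pacheco and Ruggiero [PR] obtained generic gaps in the $C^1$ and $C^{1,\beta}$ topologies. Bessi and Massart [BM] proved genericity results of Mañé type for nonparametric problems.

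In the opposite direction, Moser [Mo] proved that Diophantine foliations survive perturbations that are small in a high norm. Nguyen [N2] extended this to all codimensions. Theorem 1.2(3) needs fewer than two derivatives because the direction may depend on the medium. Sharp destruction results for one prescribed invariant torus of a Hamiltonian system are due to Herman [He] and Cheng and Wang [CW].

Several tools are borrowed. The nets in Section 5 follow Dudley [Du]. Lemma 5.2 plays the role of Mather's modulus of continuity for the Peierls barrier [Mat]. Section 6 combines elliptic regularization, as used by Moser, with a gain of the kind found in velocity averaging [GLPS].

### 1.4. Organization of the paper

Section 2 collects background. Section 3 reduces the theorems to two propositions. The first, on density, is proved in Sections 4 and 5. The second, on persistence, is proved in Section 6. Two technical lemmas are proved in the appendices.

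## 2. Preliminaries

We write $N=d-1$ and $\kappa=m-1$. The Littlewood–Paley projection onto frequencies $T/2\le|k|\le2T$, for $T=1,2,4,\dots$, is denoted by $\Delta_T$.

### 2.1. Calibrations

A function $v$ has *slope* $n$ if $v-n\cdot x$ is periodic. A periodic field $z$ is *admissible* for $a$ if $\operatorname{div}z=0$ and $|z|\le a$. The means $\bar z$ of admissible fields form a compact convex set $\mathcal W(a)$, and (see [CGN])
$$\bar\sigma(n,a)=\min_{v\text{ of slope }n}\int_{\mathbb T^d}a|Dv|=\max_{\xi\in\mathcal W(a)}\xi\cdot n.\tag{2.1}$$
An optimal $v$ is a *cell minimizer*. An optimal $z$ is a *calibration for $n$*.

Define the flux and excess measures of a set $S$ by
$$\int\psi\,d\Phi^z_S=\int_Sz\cdot\nabla\psi,\qquad e^{a,z}_S=a|D1_S|-\Phi_S^z\ge0.$$
We say that $z$ *calibrates* $S$ if the excess vanishes. We use the following standard facts freely.

- The excess is submodular: $e_{S\cup S'}+e_{S\cap S'}\le e_S+e_{S'}$.
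- Compact perturbations of $S$ in $U$ preserve $\Phi_S^z(U)$. Hence calibrated sets are minimizers.
- The excess is lower semicontinuous when $S$, $a$ and $z$ converge in $L^1_{\rm loc}$, uniformly and weakly-$*$, respectively.
- If $v$ has slope $n$, the measure $\int e_{\{v<t\}}\,dt$ is periodic, with mass $\int_{\mathbb T^d}a|Dv|-\bar z\cdot n$ per cell.

### 2.2. Regularity of minimizers

Here constants depend only on $d$, $\min a$ and $\|a\|_{C^1}$, and minimizers are represented by open sets. Call $X\in\partial S$ *$r$-regular* if, in orthonormal coordinates centered at $X$, we have $S=\{x_d<f(x')\}$ in the cylinder $\{|x'|,|x_d|<r\}$, with $f\in C^1$ and $|\nabla f(x')|\le(|x'|/r)^{1/4}$.

For a minimizer $S$ and $X\in\partial S$, the regularity theory of almost minimal boundaries [Tam, Mag] gives:

- **(R1)** $cr^N\le\mathcal H^N(\partial S\cap B_r(X))\le Cr^N$, and both phases have volume at least $cr^d$ in $B_r(X)$.
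- **(R2)** For $r\le1$, the $cr$-regular points of $\partial S\cap B_r(X)$ have area at least $cr^N$.

Property (R2) follows by compactness from the density of regular points and De Giorgi's theorem. By (R1), a cell minimizer with bounded slope has bounded oscillation on unit balls. Therefore
$$|Dv|(B_r)\le Cr^N\qquad(r\le1).\tag{2.2}$$

**Lemma 2.1.** *There is $\epsilon_0>0$ with the following property. Let $r\le\epsilon_0$. Suppose that in $\{|x'|,|x_d|<r\}$ the set $F$ has $z$-excess at most $\epsilon_0r^N$ and equals $\{x_d<f\}$, where $f(0)=0$ and $|\nabla f|\le\epsilon_0$. Let $S$ be calibrated by $z$, with $\partial S$ meeting the box $\{|x'|<r/2,\ |x_d|<\epsilon_0r\}$. Then the regular part of $\partial S$ contains the graph of a function $g$ over $\{|x'|<r/2\}$ with $|\nabla g|\le1$, and $S=\{x_d<g\}$ in the box.*

*Proof.* Otherwise let $\epsilon_0\to0$ and rescale to $r=1$. In the limit the medium is constant, and one field calibrates both $H=\{x_d<0\}$ and a set $S$ whose boundary meets $\partial H$. So $S\cup H$ and $S\cap H$ minimize perimeter.

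By the strong maximum principle, near a point of $\partial S\cap\partial H$ each of these two sets is trivial or equal to $H$. One field cannot calibrate both $H$ and its complement, so $S=H$ near that point. By connectedness, $S=H$ near the whole disc. De Giorgi's theorem now gives the conclusion along the sequence, a contradiction. ∎

### 2.3. Foliations

To obtain an open condition we must also exclude limits of strongly Birkhoff foliations. An *order in direction $n$* is a set $P\subset\mathbb Z^d$ that contains $\{k\cdot n>0\}$ and satisfies $P\cup-P=\mathbb Z^d$.

Given a calibration $z$ for $n$, let $\mathcal L(z,P)$ be the family of nontrivial sets $S$ that are calibrated by $z$ and satisfy $S+k\supset S$ for all $k\in P$. This family is invariant under $\mathbb Z^d$ and closed under nontrivial limits. Its members are plane-like: by (R1) each phase contains a unit cube, and translates of that cube fill a half-space.

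**Definition 2.2.** The family $\mathcal L(z,P)$ is a *foliation* if the boundaries of its members cover $\mathbb R^d$. Its members are then called *leaves*. We let $\mathcal G_V$ be the set of smooth media with no foliation in any direction of $V$.

**Proposition 2.3** ([CGN], [Si]). *Let $a$ be smooth and let $z$ be a calibration for $n$.*

1. *The field $z$ calibrates every member of $\mathcal M(n)$.*
2. *Let $S,S'$ be calibrated by $z$ and plane-like in direction $n$. Then $S$ and $\mathbb R^d\setminus\overline S$ are connected. Either $S=S'$, or one contains the closure of the other.*

We recall the reason for (2). A component of either phase contained in a slab would be calibrated by $\pm z$. Its volume in $B_r$ would be bounded by a multiple of its derivative in $r$, and would grow exponentially. So there is no such component, and the boundaries are connected. Simon's strict maximum principle then applies to the inclusions of $S\cap S'$ in $S$ and in $S'$.

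The leaves of a foliation are totally ordered and no two are consecutive. They therefore form an increasing family $(S_t)_{t\in\mathbb R}$ that is continuous in $L^1_{\rm loc}$.

## 3. Gaps and gradient discontinuities are generic below the critical exponent

The theorems rest on four statements.

**Proposition 3.1.** *If $m\ge2$ and $1<s<s_*$, then $\mathcal G_V$ is $C^s$-dense among smooth media.*

**Proposition 3.2.** *Let $m\ge3$ and $s_*<s<2$, and let $e\in V$ be a unit vector. Suppose $a-1$ is small in the Bessel potential space $H^{s,(N+\kappa)/2}(\mathbb T^d)$. Then, for a set of $n\in e+(V\cap e^\perp)$ of positive measure, there is a Lipschitz cell minimizer with $\partial_ev\ge1/2$.*

**Lemma 3.3.** *The set $\mathcal G_V$ is open in the uniform topology, and its members have gaps at all directions of $V$.*

**Lemma 3.4.** *Theorem 1.2(2) holds.*

*Proof of Theorems 1.1 and 1.2.* Theorem 1.2(1) follows from Proposition 3.1 and Lemma 3.3. If $m=1$, we first enlarge $V$ to a plane.

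For Theorem 1.2(3), apply Proposition 3.2 with an exponent in $(s_*,\min\{s,2\})$. The sets $\{v<t\}$ belong to $\mathcal M(n)$ and their boundaries cover $\mathbb R^d$. Every calibration for $n$ equals $a\nabla v/|\nabla v|$ almost everywhere, so $\partial\bar\sigma(n)$ is a single point.

Theorem 1.1 follows by taking $V=k^\perp$. For part (1) we apply Baire's theorem to the countably many $k$. ∎

### 3.1. Openness

*Proof of Lemma 3.3.* If there is no gap at $n$, then $\mathcal L(z,\{k\cdot n\ge0\})$ is a foliation, by Proposition 2.3(1) and closedness.

Now let $a_j\to a$ uniformly, where $a_j$ has a foliation $\mathcal L(z_j,P_j)$ in a unit direction $n_j\in V$. Along a subsequence, $n_j\to n$, $z_j\rightharpoonup z$, and $P_j\to P$ pointwise. By (R1), the leaves through any given point subconverge to a member of $\mathcal L(z,P)$ through that point. So $a\notin\mathcal G_V$. ∎

### 3.2. Stability of gradient discontinuities

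The criterion of [CGN] concerns smooth media, so a separate argument is needed.

*Proof of Lemma 3.4.* Let $k\perp V$ be a nonzero integer vector. Suppose that $a_j\to a\in\mathcal G_V$ and that $\bar\sigma_j=\bar\sigma(\cdot,a_j)$ is differentiable at a unit vector $n_j\in V$. Choose $t_j\in(0,1/j)$ so small that
$$\bar\sigma_j(n_j+t_jk)+\bar\sigma_j(n_j-t_jk)-2\bar\sigma_j(n_j)<t_j/j,\tag{3.1}$$
and that $k'\cdot(n_j\pm t_jk)>0$ for all integer $k'$ with $|k'|\le j$ and $k'\cdot n_j>0$. By approximation, keeping (3.1), we may now take $a_j$ smooth.

Let $z_j$ be a calibration for $n_j$. Along a subsequence, $n_j\to n$, $z_j\rightharpoonup z$, and each $k'\cdot n_j$ has an eventually constant sign in $\{-,0,+\}$. Let $P$ be the set of $k'$ for which this sign is nonnegative.

The family $\mathcal L=\mathcal L(z,P)$ is nonempty, since it contains the nontrivial limits of level sets of cell minimizers of slope $n_j$. Its members are $k$-periodic. It is not a foliation, so it has consecutive members $S_0\subsetneq S_1$. The connected open sets $S_1$ and $\mathbb R^d\setminus\overline{S_0}$ cover $\mathbb R^d$, so their intersection is connected. Choose a smooth connected domain $U\Subset S_1\setminus\overline{S_0}$ containing a ball $B$ and its translate $B+k$.

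Let $v_j^\pm$ be cell minimizers of slope $n_j\pm t_jk$. Their averages over $B$ and $B+k$ differ by $t_j|k|^2$, so $|Dv_j^\pm|(U)\ge ct_j$. By (R1), the levels whose boundaries meet $U$ have measure at least $ct_j$. By (3.1), the total $z_j$-excess per cell is at most $t_j/j$. So one of these level sets satisfies $\int \exp(-|x|)\,de\le C/j$.

In the limit we obtain sets $S^\pm$ calibrated by $z$, whose boundaries meet $\overline U$. They increase under translation by $k'$ if eventually $k'\cdot n_j>0$. They also do so if eventually $k'\cdot n_j=0$ and $\pm k'\cdot k\ge0$. Hence they are plane-like, and $S_0\subsetneq S^\pm\subsetneq S_1$.

The monotone limits of $S^\pm+lk$ as $l\to\pm\infty$ are $k$-periodic, so they lie in $\mathcal L$. Therefore $S^++lk\to S_1$ and $S^-+lk\to S_0$ as $l\to+\infty$, and the limits are exchanged as $l\to-\infty$. So $S^+$ and $S^-$ are not ordered, contrary to Proposition 2.3. ∎

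## 4. A ridge along a minimizer

Fix $1<s_2<s_1<2$. For a small parameter $w$ put
$$\theta=w^{s_2/2},\qquad R=w/\theta,\qquad\mathfrak e=\theta^2R^N.$$
Let $b_0$ be a smooth medium, with $1/b_0$ and $\|b_0\|_{C^{s_1}}$ bounded independently of $w$. Let $F$ be a minimizer for $b_0$. Let $X\in\partial F$ be $r_0$-regular, with graph function $f$ and with $r_0$ fixed.

Near $X$ we give the point $(Rx,f(Rx)+wy)$ the coordinates $(x,y)$. The *plate* of $(F,X)$ is $\{|x|\le1,\ y=0\}$. Write
$$\mathcal C(r,T)=\{|x|<r,\ |y|<T\},\qquad \mathcal C_r=\mathcal C(r,A),$$
where $A$ is chosen below. For $u\in C_c^1(B_8)$, let $F[u]$ be the perturbation of $F$ given by $\{y<u(x)\}$.

**Lemma 4.1.** *There are large constants $K,A$ such that the following holds for small $w$. Let $b'=b_0+K\theta^2\chi'$ and $b=b_0+K\theta^2\chi$, where $0\le\chi'\le\chi\le1$ are smooth with gradients at most $C/w$. Assume:*

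- *(a) $\chi=1$ on $\mathcal C(1,1)$, and $\chi=\chi'$ on $\mathcal C_8\setminus\mathcal C(3/2,4)$.*
- *(b) The projection of $\mathcal C_8\cap\{\chi'\ne0\}$ to the $x$ variable has measure at most $K^{-d}$.*
- *(c) $z'$ is admissible for $b'$, and $e_F^{b',z'}(B_{50R}(X))\le\mathfrak e$.*
- *(d) $b$ has a foliation $\mathcal L(z,P)$.*

*Then every set $S$ with $e_S^{b',z'}=0$ satisfies $\Phi^{z'}_S(\mathcal C_5)\ge\Phi_S^z(\mathcal C_5)$.*

We need a Harnack inequality for solutions that change sign only weakly. It is proved in Appendix A.

**Lemma 4.2.** *Let $Lu=\operatorname{div}(\mathsf A\nabla u)+\mathsf b\cdot\nabla u+\mathsf cu$ on $B_r\subset\mathbb R^N$, with $\mathsf A$ uniformly elliptic and $\mathsf b,\mathsf c$ small in $L^\infty$. If $u$ is Lipschitz, $Lu=h\in L^\infty$ and $r'<r$, then*
$$\sup_{B_{r'}}|u|\le C\Big(1+\inf_{B_{r'}}|u|+\|h\|_{L^d(B_r)}+\int_{B_r\cap\{|u|<1\}}|\nabla u|^2\Big).$$

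*Proof of Lemma 4.1.* Write $e=e^{b,z}$ and $e'=e^{b',z'}$. The constants $c,C$ will not depend on $K$ or $A$.

**Step 1: Energy near $F$.** Extend the normal $\nu_F$ vertically. By the Euler–Lagrange equation, the field
$$z_F=b_0(x',f)\,\nu_F+(x_d-f)\,\partial_db_0(x',f)\sqrt{1+|\nabla f|^2}\;e_d$$
is divergence free. For unit vectors $\nu$,
$$b_0-z_F\cdot\nu=\tfrac12b_0(x',f)|\nu-\nu_F|^2+O\big(|x_d-f|^{s_1}+|x_d-f||\nu-\nu_F|\big).$$
Note that $(Aw)^{s_1}=o(\theta^2)$. So every set $G$ with $G\triangle F\Subset\mathcal C_r$, $r\le8$, and with perimeter $O(R^N)$ there satisfies
$$c\,\mathcal D(G)-\mathfrak e\le E_{b_0}(G;\mathcal C_r)-E_{b_0}(F;\mathcal C_r)\le C\,\mathcal D(G)+\mathfrak e,\tag{4.1}$$
where $\mathcal D(G)=\int_{\partial^*G\cap\mathcal C_r}|\nu_G-\nu_F|^2$. With (b) and (c), this gives
$$e'_{F[u]}(\mathcal C_8)\le C(1+\|\nabla u\|_\infty^2)\,\mathfrak e\tag{4.2}$$
for each fixed $u\in C_c^1(B_8)$ with $|u|<A$.

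**Step 2: $S$ stays close to $F$.** If $\partial S$ misses $\mathcal C(3/2,4)$, then $\Phi_S^{z'}-\Phi_S^z=e_S\ge0$ in $\mathcal C_5$, and we are done. Otherwise Lemma 2.1 gives a function $u$ on $B_8$ with $S=\{y<u\}$ in $\mathcal C_8$ and $\inf_{B_2}|u|\le4$.

Fix $u_0\in C_c^1(B_8;[0,1])$ equal to $1$ on $B_7$. By submodularity and (4.2), the set $(S\cap F[u_0])\cup F[-u_0]$ has $e'$-excess at most $C\mathfrak e$ in $\mathcal C_8$. It is a compact perturbation of $F$, so (4.1) and (b) give
$$\int_{B_7\cap\{|u|<1\}}|\nabla u|^2\le C.$$

Both graphs solve $\operatorname{div}\big(\nabla g/\sqrt{1+|\nabla g|^2}\big)=\nu\cdot\nabla\log\tilde b$, with $\tilde b=b'$ for $S$ and $\tilde b=b_0$ for $F$. Subtract the two equations and multiply by $R^2/w$. This gives a uniformly elliptic $\mathsf A$ with
$$|\operatorname{div}(\mathsf A\nabla u)|\le CR|\nabla u|+Cw^{s_1-s_2}|u|^{s_1-1}+CK\,1_{\{\chi'(x,u(x))\ne0\}}.$$
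So Lemma 4.2 applies with $|h|\le1+CK1_{\{\chi'\ne0\}}$. It first gives $|u|\le CK$ on $B_6$. Choose $A$ larger than this bound. Then (b) gives $\|h\|_{L^d(B_6)}\le C$, and a second application yields
$$|u|<C_0\quad\text{on }B_5,$$
with $C_0>5$ independent of $K$. We take $A>C_0$.

**Step 3: The foliation forces a large excess.** Fix $u_1\in C_c^1(B_2;[0,5])$ equal to $5$ on $B_{3/2}$, and let $F^\pm=F[\pm u_1]$. These boundaries avoid $\mathcal C(3/2,4)$, so
$$E_b(F^\pm;\mathcal C_2)=E_{b_0}(F;\mathcal C_2)+O(\mathfrak e).$$
Put $\mathcal E=1+e_{F^+}(\mathcal C_2)/\mathfrak e$. Then $e_{F^-}(\mathcal C_2)\le C\mathcal E\mathfrak e$.

By continuity, some leaf $S_t$ occupies exactly half of $\mathcal C(1,1)$. The set $G=(S_t\cap F^+)\cup F^-$ satisfies $e_G(\mathcal C_2)\le C\mathcal E\mathfrak e$. Comparing it with $F^+$ and using (4.1) and (a), we get
$$\mathcal D(G)+K\theta^2\,\mathcal H^N(\partial^*G\cap\mathcal C(1,1))\le C\mathcal E\mathfrak e.$$
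The relative isoperimetric inequality in the variables $(x,y)$, followed by Cauchy–Schwarz, gives
$$c\le R^{-N}\int_{\partial^*G\cap\mathcal C(1,1)}\big(1+\theta^{-1}|\nu_G-\nu_F|\big)\le C\mathcal E/\sqrt K.$$
Thus $\mathcal E\ge c\sqrt K$.

**Step 4: Conclusion.** Choose $\underline u\le\overline u$ in $C_c^1(B_8;[-C_0,C_0])$, both equal to $u_1$ on $B_2$, with $\underline u=-C_0$ and $\overline u=C_0$ on $B_5\setminus B_4$. Let $G'=(S\cup F[\underline u])\cap F[\overline u]$.

In $\mathcal C_5$, the set $G'$ is a compact perturbation of $S$, and $b=b'$ on its boundary. It equals $F^+$ in $\mathcal C_2$. By Step 3 and (4.2),
$$(\Phi_S^{z'}-\Phi_S^z)(\mathcal C_5)=e_{G'}(\mathcal C_5)-e'_{G'}(\mathcal C_5)\ge(c\sqrt K-C)\,\mathfrak e.$$
This is positive for large $K$. ∎

## 5. A medium with no foliation in any direction of $V$

We prove Proposition 3.1. Fix a smooth medium $a$, a small $\epsilon>0$, and exponents $s<s_2<s_1<s_*$. Keep the notation of Section 4. All media below lie between $a/2$ and $2a$ and are bounded in $C^1$. Let $\eta_w$ be an even mollifier supported in $B_w$, and let $\Pi$ be the orthogonal projection onto $V$.

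Take a $w^{s_1/2}$-net $y_1,\dots,y_L$ of the sphere of radius $4\max a$ in $V$, with $L\le Cw^{-\kappa s_1/2}$. Then
$$LR^Nw\le C\delta^2,\qquad\delta^2:=w^{d-(N+\kappa)s_1/2}.\tag{5.1}$$
Since $s_1<s_*$, the number $\delta$ is a positive power of $w$.

Given a medium $b_0$, let $\zeta_\ell$ be the point of $\Pi\mathcal W(b_0)$ nearest to $y_\ell$, and put $n_\ell=y_\ell-\zeta_\ell$. Then $|n_\ell|\asymp1$ and $\bar\sigma(n_\ell,b_0)=\zeta_\ell\cdot n_\ell$.

We will place ridges at random along minimizers in the directions $n_\ell$. Two lemmas are needed. The first prevents these minimizers from crowding together.

**Lemma 5.1.** *There are a smooth $b_0$ with $\|b_0-a\|_{C^{s_1}}\le C\epsilon$ and cell minimizers $v_\ell$ for $b_0$, of slopes $n_\ell$, with the following property. Put*
$$\mu_\ell=|Dv_\ell|,\qquad \lambda=L^{-1}\sum_\ell\mu_\ell,\qquad\mathcal K=\{Y\in\mathbb T^d:\lambda(B_{3Aw}(Y))\ge w^d/\delta\}.$$
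*Then $\mu_\ell(\mathcal K)\le C_\epsilon\delta^{c}$ for every $\ell$, where $c=c(d,s_1)>0$.*

The second reduces the continuum of foliations to polynomially many cases. It is proved in Appendix B.

**Lemma 5.2.** *Let $b$ be a smooth medium with a foliation $\mathcal L(z,P)$, and let $z'$ be admissible for $b$. Let $0<\varepsilon\le\min\{c,\|b\|_{C^2}^{-1}\}$. If some leaf has $z'$-excess at least $\varepsilon$ in a unit ball, then $|\bar z-\bar z'|\ge\varepsilon^{C_1}$. Here $c,C_1$ depend only on $d$ and on bounds for $1/b$ and $\|b\|_{C^1}$.*

### 5.1. Spreading the minimizers

*Proof of Lemma 5.1.* Let $\mathcal B$ be the set of sums $\epsilon\sum_TT^{-s_1}\Delta_Tf_T$ with $\|f_T\|_\infty\le1$. It is convex, compact in $C^0$, and bounded by $C\epsilon$ in $C^{s_1}$. Its support function is
$$\mathcal P(\Lambda)=\epsilon\sum_TT^{-s_1}\|\Delta_T\Lambda\|_{L^1}.$$
Let $\beta\ge0$ be continuous, equal to $w^{-d}$ on $B_{4Aw}$, with $\int\beta\le C$.

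Consider triples $(\varphi,(\mu_\ell),\pi)$, where $\varphi\in\mathcal B$, the $\mu_\ell$ are positive measures on $\mathbb T^d$ of mass at most $C$, and $\pi$ is a probability vector. To such a triple associate
$$b_0=a+\eta_w*\varphi,\qquad\Lambda=\eta_w*\sum_\ell\pi_\ell\mu_\ell,\qquad\psi=\min\{1,\delta\,\beta*\lambda\}.$$
By the Kakutani–Fan–Glicksberg fixed point theorem, there is a triple such that:

- $\varphi$ maximizes $\int\varphi\Lambda$ over $\mathcal B$;
- each $\mu_\ell$ equals $|Dv_\ell|$ for a cell minimizer for $b_0$ of slope $n_\ell$;
- $\pi$ is carried by the indices that maximize $\int\eta_w*\psi\,d\mu_\ell$.

Indeed, each condition defines a correspondence with nonempty convex values and closed graph. For the second, convexity holds because minimality forces $|D(v+v')|=|Dv|+|Dv'|$. The graph is closed because $n_\ell$ and $\bar\sigma$ depend continuously on $b_0$, so no mass is lost in the limit.

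Translates of $v_\ell$ are competitors in (2.1). Averaging over translations gives $\int b_0\,d\mu_\ell\le\int H_tb_0\,d\mu_\ell$, where $H_t$ is the heat semigroup. Since $a$ is smooth,
$$\mathcal P(\Lambda)-\mathcal P(H_t\Lambda)\le\int\varphi\,(\Lambda-H_t\Lambda)\le Ct.$$
No term of $\mathcal P$ increases under $H_t$. For $t=CT^{-2}$, the term with index $T$ is at least halved [BCD, Lemma 2.4]. Hence $\|\Delta_T\Lambda\|_{L^1}\le C_\epsilon T^{s_1-2}$.

By Bernstein's inequality, $\|\Lambda\|_{L^p}\le C_\epsilon$ for a fixed $p>1$ with $d/p'<2-s_1$. Finally $\int\psi\le C\delta$, so
$$\max_\ell\int\eta_w*\psi\,d\mu_\ell=\int\psi\Lambda\le C_\epsilon\delta^{1/p'}.$$
Since $\eta_w*\psi=1$ on $\mathcal K$, the lemma follows. ∎

### 5.2. Proof of Proposition 3.1

Fix $c_1>0$ so small that $\delta^c$, $\delta$, $R^{N/2}$ and $w^{s_1-s_2}$ are all $O(w^{2c_1})$. Put $C_2=(d+2)C_1+d+2$. Let $M$ be a large integer, to be chosen in terms of $d,c_1,C_2$. From now on constants may depend on $\epsilon,K,A,M$, and $w\to0$.

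**Step 1: Sampling plates.** For each $\ell$, give the pairs $(F,X)$, with $F=\{v_\ell<t\}$ and $X\in\partial F\cap[0,1)^d$, the measure $\hat\mu_\ell=dt\,d\mathcal H^N(X)$. Its $X$-marginal is $\mu_\ell$. Suppose measures $\gamma_F$ are attached to these sets, compatibly with integer translations. By Fubini and (R1),
$$\int\gamma_F(B_r(X))\,d\hat\mu_\ell\le Cr^N\int\gamma_{\{v_\ell<t\}}([0,1)^d)\,dt.\tag{5.2}$$

By (5.2) and (R2), the pairs with $X$ an $r_0$-regular point have measure at least $c$, for a fixed $r_0$. By (2.2), we can successively choose $M$ balls in $\mathbb T^d$ at mutual distance at least $c$, each carrying regular pairs of measure at least $c$. Sample $(F_{\ell j},X_{\ell j})$ from $\hat\mu_\ell$, conditioned on the regular pairs in the $j$th ball. All $LM$ samples are independent, and their laws are bounded by $C\hat\mu_\ell$.

To any collection of these plates, viewed in $\mathbb T^d$, associate the medium
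$$b_0+K\theta^2\,\eta_w*1_{\{\text{distance to the collection}<2w\}}.$$
Let $b$ be the medium of the full collection. Then
$$\|b-a\|_{C^s}\le C_a\epsilon+Cw^{s_2-s},\qquad\|b\|_{C^2}\le w^{-1}.$$
It remains to show that $b\in\mathcal G_V$ with positive probability.

**Step 2: The ridges are sparse.** Let $\mathcal N$ be the $2Aw$-neighborhood of all the plates. By (R1), a point $Y$ lies within $2Aw$ of plate $(\ell,j)$ with probability at most
$$CR^N\,\big|\{t:\partial\{v_\ell<t\}\cap B_{2Aw}(Y)\ne\emptyset\}\big|\le CR^Nw^{-N}\mu_\ell(B_{3Aw}(Y)).$$
For $Y\notin\mathcal K$, these probabilities sum to at most $C\delta$, by (5.1).

Fix $\ell$, and consider the $\mu_\ell$-measures of the neighborhoods of the individual plates, with $\mathcal K$ removed. They are independent, their sum has mean at most $C\delta$, and each is at most $CR^N$ by (2.2). Chernoff's bound and Lemma 5.1 show that, with probability tending to one,
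$$\mu_\ell(\mathcal N)\le w^{c_1}\quad\text{for every }\ell.\tag{5.3}$$

**Step 3: Some plates are almost calibrated.** Let $\mathcal Y$ be a $w^{C_2}$-net of the ball of radius $8\max a$ in $\mathbb R^d$, with $O(w^{-dC_2})$ points. Fix $\ell$ and $y\in\mathcal Y$. For $I\subset\{1,\dots,M\}$ define:

- $b_I$, the medium of all plates except those $(\ell,j)$ with $j\notin I$;
- $\xi_I$, the point of $\mathcal W(b_I)$ nearest to $y$, and $n_I=y-\xi_I$;
- $z_I$, the field of least $L^2$ norm among those admissible for $b_I$ with mean $\xi_I$.

Then $z_I$ is a calibration for $n_I$, and it is a measurable function of the plates used in $b_I$. Let $\mathcal N_\ell$ be the $2Aw$-neighborhood of the plates whose first index is not $\ell$.

Call $j\notin I$ *bad for $I$* if
$$\mu_\ell(\mathcal N_\ell)\le w^{c_1},\qquad\int b_I\,d\mu_\ell-\xi_I\cdot n_\ell\le2Kw^{c_1}\theta^2,\tag{5.4}$$
but $(F,X)=(F_{\ell j},X_{\ell j})$ violates one of the inequalities
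$$\mathcal H^N(\partial F\cap\mathcal N_\ell\cap B_{50R}(X))\le w^{c_1/2}R^N,\qquad e_F^{b_I,z_I}(B_{50R}(X))\le\mathfrak e.\tag{5.5}$$
Condition on the samples used in $b_I$. By (5.2) and Markov's inequality, $j$ is bad for $I$ with probability at most $Cw^{c_1/2}$.

Start from $I=\emptyset$, and keep adding a bad index as long as one exists. A union bound over orderings shows that all $M$ indices get added with probability at most $M!(Cw^{c_1/2})^M$. There are $O(w^{-d-dC_2})$ pairs $(\ell,y)$. So for large $M$, with probability tending to one,
$$\text{for each }(\ell,y),\text{ some }I\subsetneq\{1,\dots,M\}\text{ has no bad index}.\tag{5.6}$$
Fix an outcome satisfying (5.3) and (5.6).

**Step 4: Matching a foliation with plates.** Suppose $b$ has a foliation $\mathcal L(z,P)$ in a direction $n\in V$, and put $\xi=\bar z$. Scale $n$ so that $|n+\Pi\xi|=4\max a$. Choose $y_\ell$ within $w^{s_1/2}$ of $n+\Pi\xi$, and $y\in\mathcal Y$ within $w^{C_2}$ of $n+\xi$. Take $I$ from (5.6). We check (5.4).

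Let $\Xi_0=\Pi\xi-\zeta_\ell$. Since $b\ge b_0$, we have $\Xi_0\cdot n\ge0$. Also $|n_\ell-n-\Xi_0|\le w^{s_1/2}$. Hence
$$-w^{s_1}\le|\Xi_0|^2-w^{s_1/2}|\Xi_0|\le\Xi_0\cdot n_\ell\le\bar\sigma(n_\ell,b)-\bar\sigma(n_\ell,b_0)\le C\theta^2.$$
In particular $|n_\ell-n|\le C\theta$.

Let $\Xi=\xi-\xi_I$. In the same way, $\Xi\cdot n\ge0$ and
$$\Xi\cdot n+|\Xi|^2-w^{C_2}|\Xi|\le\Xi\cdot n_I\le\bar\sigma(n_I,b)-\bar\sigma(n_I,b_I)\le C\theta^2R^N.\tag{5.7}$$
The last bound follows from (2.2), since $b-b_I$ is supported near at most $M$ plates. Consequently $\Xi\cdot n_\ell\le C\theta^2R^{N/2}$, and
$$\int b_I\,d\mu_\ell-\xi_I\cdot n_\ell=\int(b_I-b_0)\,d\mu_\ell-\Xi_0\cdot n_\ell+\Xi\cdot n_\ell\le2Kw^{c_1}\theta^2.$$
So (5.4) holds, and every $j\notin I$ satisfies (5.5).

**Step 5: Contradiction.** By (5.5), Lemma 4.1 applies at every plate $(\ell,j)$ with $j\notin I$, taking $b'=b_I$ and $z'=z_I$. The boxes of these plates are disjoint in $\mathbb T^d$.

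Let $v_I$ be a cell minimizer for $b_I$ of slope $n_I$. Consider the periodic measure
$$\int\big(\Phi^{z_I}_{\{v_I<t\}}-\Phi^z_{\{v_I<t\}}\big)\,dt,$$
whose mass per cell is $-\Xi\cdot n_I$. It is nonnegative outside the boxes $\mathcal C_5$, because $b=b_I$ there. By Lemma 4.1, it gives each box nonnegative mass. Therefore $\Xi\cdot n_I\le0$, and (5.7) yields
$$|\bar z-\bar z_I|\le w^{C_2}.$$

Now take any $j\notin I$. By (a) and (b) of Lemma 4.1, $b-b_I=K\theta^2$ at some point of this plate. So $b-b_I\ge\theta^2$ on a ball of radius $cw$. The leaf through its center has $e^{b,z_I}$-excess at least $c\theta^2w^N\ge w^{d+2}$. Lemma 5.2 gives $|\bar z-\bar z_I|\ge w^{(d+2)C_1}$, a contradiction. Hence $b\in\mathcal G_V$. ∎

## 6. Foliations persist above the critical exponent

We prove Proposition 3.2. The notation of Sections 4 and 5 is no longer in force. Write $\|\cdot\|_{s,q}$ for the norm of $H^{s,q}$. We use the two exponents
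$$q_1=(N+\kappa)/2,\qquad q_2=\kappa.$$
They satisfy $2\le q_2\le q_1$ and
$$d/q_1=s_*,\qquad m/q_2\le s_*,\qquad2-\kappa/q_1=N/q_1.$$

### 6.1. Preliminaries

For smooth $F$ with $F(0)=0$, and $f$ in a fixed bounded subset of $L^\infty$, we have $\|F(f)\|_{s,q}\le C\|f\|_{s,q}$. If also $DF(0)=0$, the bound improves to $C\|f\|_\infty\|f\|_{s,q}$. These Moser estimates hold for all $s>0$ and $1<q<\infty$ [Tay, Chapter 2].

Let $\Psi=\mathrm{id}+\psi e$, with $\psi$ periodic and $|\nabla\psi|\le1/2$. For $1<s<2$,
$$\|f\circ\Psi^{-1}\|_{s,q}\le C\big(\|f\|_{s,q}+\|f\|_\infty\|\nabla\psi\|_{s,q}\big).\tag{6.1}$$
Indeed, $\nabla(f\circ\Psi^{-1})=(\nabla f-B\,\partial_ef)\circ\Psi^{-1}$ with $B=\nabla\psi/(1+\partial_e\psi)$, and bi-Lipschitz maps preserve $H^{s-1,q}$. By the fractional Leibniz rule, it remains to bound $\|B\|_{s-1,sq/(s-1)}\|\nabla f\|_{L^{sq}}$. For this, apply to both factors the Gagliardo–Nirenberg inequality [BrM]
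$$\|f\|_{\vartheta s,q/\vartheta}\le C\|f\|_\infty^{1-\vartheta}\|f\|_{s,q}^\vartheta.$$

A *solution at $(n,\alpha)$*, where $n\cdot e=1$ and $0<\alpha\le1$, is a $C^1$ function $v$ of slope $n$ with $\rho:=\partial_ev>0$ and
$$\operatorname{div}\Big(a\frac{\nabla v}{|\nabla v|}+\alpha^2(\rho-1)e\Big)=0.\tag{6.2}$$
The diffeomorphism $\Theta(x)=x+(v-n\cdot x)e$ of $\mathbb T^d$ straightens its level sets and has Jacobian $\rho$. With $p=\nabla v/\rho$, define the *state* of $v$ by
$$U=(a-1,\ p-n,\ \rho-1)\circ\Theta^{-1}.$$

### 6.2. One step

Let $Q$ be a unit cube in $V\cap e^\perp$ centered at $0$. For $K$ a power of two, let $h$ range over the centers of its $K^\kappa$ subcubes of side $1/K$. Write $\mathbb E_h$ for the average over $h$. Put
$$\beta=(s-s_*)/24,\qquad\gamma=\beta(s-s_*)/8.$$

**Lemma 6.1.** *There are $K$ and $\delta>0$ with the following property. Let $v$ be a solution at $(n,\alpha)$, with $n\in e+Q$, $U\in H^{s,q_1}$ and $\|U\|_{C^\gamma}\le\delta$. For every $h$ there is a solution*
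$$v'=v+\alpha h\cdot x+\psi\circ\Theta$$
*at $(n',\alpha/K)$, where $n'=n+\alpha h$. Put $\nabla'=\nabla-n'\partial_e$ and $g=(g_1,g_2)=(\alpha^{-1}\nabla'\psi,\partial_e\psi)$, and let $U'$ be the state of $v'$. For $q\in\{q_1,q_2\}$,*
$$\|g\|_{C^{\gamma/4}}\le1,\qquad\|g\|_{s,q}\le C_K\|U\|_{s,q},\qquad\big(\mathbb E_h\|U'\|_{s,q}^q\big)^{1/q}\le K^{2-\kappa/q+2\beta}\|U\|_{s,q}.$$

*Proof.* Constants without a subscript are independent of $K$.

**Step 1: The equation in straightened coordinates.** Regard all functions as functions of $\Theta(x)$. The gradient of $f\circ\Theta$ is then $\nabla'f+(\rho p+\alpha h)\partial_ef$. Hence
$$\rho'=(1+g_2)\rho,\qquad p'=p+\alpha\zeta,\qquad\zeta=h/\rho+g_1/\rho'.$$
Write $\hat p=p/|p|$. The fields in (6.2) for $v'$ and for $v$ differ by
$$Z=a(\hat p'-\hat p)+\alpha^2\big(K^{-2}(\rho'-1)-(\rho-1)\big)e.$$
So $v'$ is a solution exactly when $\int\mathcal F\cdot(\alpha^{-1}\nabla'f,\partial_ef)=0$ for all periodic $f\in C^1$, where
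$$\mathcal F=\Big(\frac{Z-(Z\cdot e)e}{\alpha\rho},\ \frac{Z\cdot(p+\alpha h/\rho)}{\alpha^2}\Big).$$

Since $(\hat p'-\hat p)\cdot p=-\frac12|p||\hat p'-\hat p|^2$, the function $\mathcal F$ is smooth in $(U,g)$ near $0$, uniformly in $\alpha,n,h,K$. At $U=0$ we have $p'=n'+\alpha g_1/(1+g_2)$, and $\hat p'\cdot n'$ is stationary at $g=0$. Thus
$$\mathcal F=\text{const}+(\mathsf Ag_1,K^{-2}g_2)+\mathsf BU+\mathcal R(U,g).$$
Here $\mathsf A$ is the Hessian of $|\cdot|$ at $n'$ restricted to $e^\perp$, which is uniformly positive. The matrix $\mathsf B$ is constant and bounded, and $\mathcal R$ vanishes to second order at $0$.

The equation becomes
$$g=\mathcal T_h\big(\mathsf BU+\mathcal R(U,g)\big),\tag{6.3}$$
where $\mathcal T_h$ annihilates constants and has Fourier symbol
$$-\frac{l\otimes l}{\mathsf Al_1\cdot l_1+K^{-2}l_2^2},\qquad l=(l_1,l_2)=\Big(\frac{k-(k\cdot e)n}{\alpha}-(k\cdot e)h,\ k\cdot e\Big).$$

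**Step 2: Averaging over $h$.** Split the symbol smoothly into pieces indexed by $J=1,2,4,\dots,K$. Piece $J$ is supported where $|l_1|\asymp|l_2|/J$. The first piece also includes all larger ratios, and the last all smaller ones.

Piece $J$ is $J^2$ times a uniformly smooth, zero-homogeneous function of $(Jl_1,l_2)$. By Mikhlin's theorem, a linear change of variables and transference, its norm on $L^r(\mathbb T^d)$ is at most $C_rJ^2$ for $1<r<\infty$.

A given frequency lies in the support of piece $J$ for a fraction at most $CJ^{-\kappa}$ of the values of $h$. So its norm from $L^2$ to $L^2(\mathbb E_h\otimes dx)$ is at most $CJ^{2-\kappa/2}$. Interpolating with a large $r$ and summing over $J$, we get
$$\big(\mathbb E_h\|\mathcal T_hf\|_{s,q}^q\big)^{1/q}\le CK^{2-\kappa/q+\beta}\|f\|_{s,q}.\tag{6.4}$$

**Step 3: The nonlinear problem.** Recall that $C^\gamma\subset H^{\gamma/2,4d/\gamma}\subset C^{\gamma/4}$. Consider the set of $g$ with
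$$\|g\|_{\gamma/2,4d/\gamma}\le C_K\|U\|_{C^\gamma},\qquad\|g\|_{s,q}\le C_K\|U\|_{s,q}\quad(q=q_1,q_2).$$
For $\delta=\delta(K)$ small, the Moser estimates show that the right side of (6.3) preserves this set. It is also a contraction for the $L^2$ norm. Its fixed point is uniformly small and satisfies $\|g-\mathcal T_h\mathsf BU\|_{s,q}\le\|U\|_{s,q}$.

The new straightening map is $\Psi\circ\Theta$, where $\Psi=\mathrm{id}+\psi e$ and $\nabla\psi=\alpha g_1+n'g_2$. Therefore
$$U'\circ\Psi=U+\big(0,\ \alpha(\zeta-h),\ \rho g_2\big).\tag{6.5}$$
By (6.1), $\|U'\|_{s,q}\le C(\|U\|_{s,q}+\|g\|_{s,q})$. Apply (6.4) to the components of $U$, and take $K$ so large that $K^\beta$ absorbs the constant. ∎

### 6.3. Proof of Proposition 3.2

Choose $n$ uniformly at random in $e+Q$. Let $n_j$ be the center of the $K$-adic cube of side $\alpha_j=K^{-j}$ containing $n$.

At $(n_0,\alpha_0)=(e,1)$ and $a=1$, the linearization of (6.2) is the Laplacian. The implicit function theorem in $H^{s+1,q_1}$ gives a solution $v_0$ with $\|U_0\|_{s,q_1}\le C\|a-1\|_{s,q_1}\le1$. Lemma 6.1 produces solutions $v_j$ at $(n_j,\alpha_j)$ for as long as $\|U_j\|_{C^\gamma}\le\delta$. We show that with positive probability the process never stops. Constants may now depend on $K$.

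**Step 1: Exceptional events.** Consider step $j$, with $\alpha=\alpha_j$ small and $n'=n_{j+1}$. By Lemma 6.1 and Markov's inequality, outside an event of probability $C\alpha^\beta$,
$$\|U_j\|_{s,q}\le\alpha^{-(2-\kappa/q)-3\beta}\qquad(q=q_1,q_2)\tag{6.6}$$
whenever $U_j$ is defined.

For dyadic $T$ put $r_T=\alpha^{1-\beta}T$. Let $\mathcal N_T$ be the number of $k\in\mathbb Z^d$ with
$$T/4\le|k|\le4T,\qquad|k-(k\cdot e)n'|\le2r_T.$$
If $r_T\ge1$, then $\mathcal N_T\le CT^d\alpha^{(1-\beta)N}$.

If $r_T<1$, only the $O(T^m)$ lattice points within distance $2$ of $V$ can count. Each does so with probability $O(\alpha^{(1-\beta)\kappa})$. So, outside an event of probability $C\alpha^{\beta/2}$,
$$\mathcal N_T\le T^m\alpha^{(1-\beta)\kappa-\beta}\quad\text{whenever }r_T<1.\tag{6.7}$$
In particular, $\mathcal N_T=0$ for $T\le\alpha^{-1/4}$.

**Step 2: The increment is small.** Assume (6.6) and (6.7). Split $\Delta_T\nabla\psi$ by a smooth cutoff at $|k-(k\cdot e)n'|\approx r_T$. The outer part is bounded by
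$$Cr_T^{-1}\|\nabla'\Delta_T\nabla\psi\|_\infty\le C\alpha^\beta\|\Delta_Tg_1\|_\infty\le C\alpha^\beta T^{-\gamma/4}.$$
The inner part is a convolution with a kernel whose $L^1$ norm is at most $C$ and whose supremum is at most $\mathcal N_T$. It is therefore bounded by
$$C\mathcal N_T^{1/q}T^{-s}\|g\|_{s,q}\le CT^{s_*-s}\alpha^{-5\beta}.$$
Here we take $q=q_1$ if $r_T\ge1$ and $q=q_2$ otherwise.

Only $T>\alpha^{-1/4}$ contribute inner parts. Summing over $T$ gives $\|\nabla\psi\|_\infty\le C\alpha^\beta$.

The last term of (6.5) is thus $O(\alpha^\beta)$ uniformly. By (6.6) and Sobolev embedding, it is $O(\alpha^{-3})$ in $C^{s-s_*}$. By interpolation it is $O(\alpha^{\beta/2})$ in $C^\gamma$. Hence
$$\|U_{j+1}\|_{C^\gamma}\le(1+C\alpha_j^\beta)\big(\|U_j\|_{C^\gamma}+C\alpha_j^{\beta/2}\big).\tag{6.8}$$

**Step 3: Passing to the limit.** Choose $j_0$ so large that the exceptional events with $j\ge j_0$ have total probability below $1/2$, and that (6.8), started below $\delta/4$ at step $j_0$, stays below $\delta$. If $\|a-1\|_{s,q_1}$ is small, Lemma 6.1 gives $\|U_j\|_{C^\gamma}\le\delta/4$ for all $j\le j_0$ and all $n$. So the process continues forever with probability at least $1/2$.

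For such $n$, the $v_j$ are uniformly Lipschitz with $\partial_ev_j\ge1/2$. By convexity, $v_j$ minimizes
$$\int_{\mathbb T^d}a|\nabla v|+\tfrac12\alpha_j^2(\partial_ev-1)^2$$
among $C^1$ functions of slope $n_j$. After subtracting constants, a subsequence converges to the required cell minimizer. ∎

## Appendix A. Proof of Lemma 4.2

Let $I$ denote the bracket in the statement. Choose a smooth convex $\Gamma\ge0$ with $\Gamma(t)=t_+$ for $|t|\ge1$ and $\Gamma(t)-\Gamma(-t)=t$. By the chain rule, $\|L\Gamma(\pm u)\|_{L^1}\le CI$.

Let $H_\pm\ge0$ solve $LH_\pm=0$ with boundary values $\Gamma(\pm u)$. By duality with the $L^\infty$ estimate for the adjoint problem, $\|H_\pm-\Gamma(\pm u)\|_{L^1}\le CI$. Since $\min\{\Gamma(u),\Gamma(-u)\}\le1$, one of $H_\pm$ is at most $CI$ somewhere in $B_{r'}$. By Harnack's inequality, it is at most $CI$ throughout $B_{r'}$.

The function $u-H_++H_-$ has zero boundary values, so it is bounded by $C\|h\|_{L^d}$. Hence the other function $H_\mp$ is also at most $CI$ somewhere in $B_{r'}$. Harnack's inequality bounds it as well, and the lemma follows. ∎

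## Appendix B. Proof of Lemma 5.2

Put $W=z-z'$. This field crosses the leaves in one direction only. We will write $\overline W$ as a positive combination of integer vectors that cannot cancel.

Define $\tau$ by $x\in\partial S_{\tau(x)}$, and define homeomorphisms $T_k$ of $\mathbb R$ by $S_t+k=S_{T_kt}$. Choose $0\le\omega\in C_c^\infty(\mathbb R^d)$ whose translates $\omega_k=\omega(\cdot+k)$ sum to $1$. The function
$$G(t)=\int\omega\,de^{b,z'}_{S_t}=\int_{S_t}W\cdot\nabla\omega$$
is continuous, nonnegative and compactly supported, and $\max G\ge c\varepsilon$.

Let
$$f_k=W\cdot(\omega\nabla\omega_k-\omega_k\nabla\omega),\qquad m_k=\tau_\#(f_k^+dx),\qquad\mathfrak m=\sum_k\tau_\#(|f_k|dx).$$
Only boundedly many $k$ contribute, and the measures have no atoms. We have $\sum_kf_k=-W\cdot\nabla\omega$ and $f_{-k}(x+k)=-f_k(x)$. Also $\int f_k=2\int\omega W\cdot\nabla\omega_k$, and $x+\sum_kk\,\omega_k(x)$ is periodic. These identities give
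$$dG=\sum_k\big((T_k)_\#m_k-m_k\big),\qquad|dG|\le\mathfrak m,\qquad\sum_kk\,m_k(\mathbb R)=-\overline W.\tag{B.1}$$

**Step 1: Leaves with small excess carry little flow.** We claim that
$$\mathfrak m(\{G\le\lambda\})\le C\lambda^c\qquad\text{for }0<\lambda\le\varepsilon^d.\tag{B.2}$$

Put $r=\lambda^{1/d}$. Call $Y$ *good* if all leaves meeting $B_r(Y)$ are, in common coordinates, subgraphs of slope at most $1$ in $B_{10r}(Y)$. By (R2) and Lemma 2.1, every ball of radius $\varrho\in[Cr,1]$ contains a ball of radius $c\varrho$ consisting of good points. Iterating over scales, the remaining points have volume at most $Cr^c$ in each unit cube.

Let $Y$ be good. Differences of the graphs solve linear elliptic equations, and $r\|b\|_{C^2}\le1$. Assign to each point of $B_r(Y)$ the height of its leaf above the center. By Harnack's inequality, this function is Lipschitz, with gradient of size comparable to $1$.

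By the coarea formula, $z=b\nu$ almost everywhere in $B_r(Y)$, where $\nu$ is the normal to the leaves. Hence $|W|^2\le2b(b-z'\cdot\nu)$. A second use of the coarea formula gives
$$\int_{B_r(Y)\cap\{G\circ\tau\le\lambda\}}|W|^2\omega\le Cr\lambda.$$
Cover the good points of $\operatorname{supp}\omega$ by $Cr^{-d}$ such balls. Then
$$\int_{\{G\circ\tau\le\lambda\}}|W|^2\omega\le C(r^c+r^{1-d}\lambda).$$
Since $|f_k|\le C|W|\sqrt\omega$, (B.2) follows. In particular $\mathfrak m(\{G=0\})=0$.

**Step 2: Decomposition into cycles.** The integral $\int d\mathfrak m/G$ diverges at both ends of each component of $\{G>0\}$. Partition each component into consecutive intervals $J$ with $\int_Jd\mathfrak m/G=1/10$. On each $J$, the function $G$ varies by a factor of at most $2$, and $\mathfrak m(J)\asymp G$.

Form a weighted directed graph whose nodes are the endpoints of these intervals. It has two kinds of edges:

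- for each $J,J',k$, an edge from $\min J$ to $\max J'$, with label $k$ and weight $m_k(J\cap T_k^{-1}J')$;
- for each $J$, an edge from $\min J$ to $\max J$, with label $0$ and weight $G(\min J)-\sum_km_k(J)>0$.

Discard edges of weight zero. By (B.1), the inflow and the outflow at a node $t$ both equal $G(t)$. The total weight is at most $C\mathfrak m(\mathbb R)\le C$.

Such a circulation is a positive combination of simple cycles. Indeed, after subtracting the countably many simple cycles in turn, each with the largest possible weight, we are left with a summable circulation without cycles. It vanishes by Poincaré recurrence.

Let $c_k$ be the total weight of the cycles whose labels sum to $-k$. Then
$$\overline W=\sum_kc_kk,\qquad\sum_kc_k\ge c\varepsilon.$$
An edge from $t$ to $t'$ with label $k$ satisfies $T_kt<t'$. So if $c_k>0$, then $T_{-k}t<t$ for some $t$. Thus $-k\notin P$, whence $T_k\ge\mathrm{id}$ and $T_k\ne\mathrm{id}$. Consequently no nonempty sum of such vectors $k$ vanishes.

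At most $C/\lambda$ nodes have $G>\lambda$. So a simple cycle with $|k|\ge L$ has at least $c|k|$ nodes at which $G\le C/L$. By (B.2),
$$\sum_{|k|\ge L}c_k|k|\le C\,\mathfrak m(\{G\le C/L\})\le CL^{-c}\qquad(L\ge\varepsilon^{-d-1}).\tag{B.3}$$

**Step 3: No cancellation.** Let $Z(L)=\{k:|k|\le L,\ c_k\ge L^{-d-2}\}$. These sets increase with $L$, and (B.3) gives
$$\sum_{k\notin Z(L)}c_k|k|\le CL^{-c}.$$
So $Z(L_0)$ is nonempty for $L_0=\varepsilon^{-B}$, where $B$ is a large constant. Put $L_{i+1}=L_i^B$. For some $i\le d$, the sets $Z(L_i)$ and $Z(L_{i+1})$ span the same subspace $\Gamma$.

By Step 2, the convex hull of $Z(L_{i+1})$ does not contain $0$. So there is a unit vector $\hat n\in\Gamma$ with $k\cdot\hat n\ge0$ on $Z(L_{i+1})$. The set $Z(L_i)$ contains a basis of $\Gamma$ made of integer vectors of length at most $L_i$. One of them has $k\cdot\hat n\ge cL_i^{-d}$. Therefore
$$|\overline W|\ge\overline W\cdot\hat n\ge cL_i^{-2d-2}-CL_i^{-cB}\ge\varepsilon^{C_1},$$
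provided $B$, and then $C_1$, are large enough. ∎
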